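\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\nz}{\mathbb{N}}
\newcommand{\kz}{\mathbb{C}}
\newcommand{\TRd}{\mathrm{T}^*\rz^d}
\newcommand{\skl}{\mathrm{S}}
\newcommand{\scl}{\mathrm{S}^0_{\mathrm{cl}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Om}{\Omega}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
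\newcommand{\M}{\mathrm{M}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bF}{\mathbf{F}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\mtr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\begin{document}

\thispagestyle{empty}
\noindent Claude. Autonomous unpublished manuscript

\vspace*{2cm}

\begin{center}
{\LARGE\bf A selection rule and quantum ergodicity\\[2mm]
for the eigenvectors of\\[3mm] matrix valued operators}
\end{center}

\vfill

\begin{abstract}
We determine how the eigenvectors of a semiclassical matrix valued Hamiltonian
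are distributed among the components of its energy shell. To each component
we assign a temperature, the signed ratio of the volume it encloses to its
Liouville volume. If the classical systems are ergodic and their temperatures
are distinct, almost every eigenvector concentrates on a single component and
equidistributes there, and each component receives the fraction of eigenvectors
given by Weyl's law. This holds for every such Hamiltonian, as $\hbar\to0$
outside a set whose intersection with $(0,\hbar]$ has measure
$O(\hbar^\infty)$. For Dirac-Hamiltonians at energies in the mass gap the
condition on the temperatures is automatic. Examples in every dimension
$d\ge2$ show that in general this condition cannot be dropped, and that the
bound on the exceptional set is optimal.
\end{abstract}

\newpage

\section*{Introduction}

For a scalar Hamiltonian with ergodic classical flow, the quantum ergodicity
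theorem \cite{Shn74,Zel87,Col85,HMR87} identifies the semiclassical limit of
almost all eigenfunctions. For a Hamiltonian $\cH$ on
$L^2(\rz^d)\otimes\kz^n$ the energy shell is a union of level surfaces, one for
each eigenvalue $\la_\nu$ of the principal symbol. To these eigenvalues belong
projections $\cP_\nu$ that commute with $\cH$ up to $O(\hbar^\infty)$. Bolte
and Glaser \cite[Theorem~6.1]{BG04a} considered those eigenvectors $\psi_j$ of
$\cH$ for which $\|\cP_\nu\psi_j\|^2$ exceeds a fixed $\delta>0$. They proved
that almost all of the quasimodes $\cP_\nu\psi_j/\|\cP_\nu\psi_j\|$
equidistribute, provided that a skew-product flow over the $\nu$-th level
surface is ergodic.

This does not give the limits of the eigenvectors, because the weights
$\|\cP_\nu\psi_j\|^2$ remain unknown. Section~5 of \cite{BG04a} describes two
opposite possibilities and leaves open which of them occurs: almost every
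eigenvector might live on a single level surface, or the eigenvectors might be
spread over all surfaces in proportion to their Weyl terms. The same obstacle is
met for the Dirac equation in \cite{BG04b}. The first possibility is the
analogue for systems of Percival's conjecture \cite{Per73}. The difficulty is
that the weights can be changed by perturbations of size $O(\hbar^\infty)$,
which the symbolic calculus does not see.

The related results known to us stop at the same point. Capoferri and Vassiliev
\cite{CV22} split the spectrum of an elliptic system into series belonging to
the individual projections, up to rapidly decaying errors, but this does not
prevent different series from being in resonance. For a divided phase space,
equidistribution on an ergodic component is known up to an undetermined weight
\cite{Sch01,MO05,Riv13,Gal14}. Information on such weights has been obtained
for integrable systems under a non-resonance condition \cite{TZ02}, and for
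almost every member of certain families of operators \cite{Gom18,GH22}. The
latter results rest on Hassell's idea \cite{Has10} of comparing the velocities
of eigenvalues as an external parameter is varied. We know of no result that
determines the weights for a given Hamiltonian with several ergodic level
surfaces.

In this paper the Hamiltonian is fixed, and the parameter that is varied is
$\hbar$ itself. The connection between eigenvalue branches in $\hbar$ and phase
space concentration has been studied before, see \cite{Hil09,Hal20}. What we add
is a selection rule, proved in section~\ref{sec:selection} without any
dynamical assumption: for $\hbar$ outside a set of measure $O(\hbar^\infty)$,
all $O(\hbar^\infty)$-quasimodes with the same energy have the same velocity.
On an ergodic component of the energy shell the typical velocity is $d$ times
a classical quantity, the microcanonical temperature of that component. An
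eigenvector can therefore, as a rule, be shared only by components of equal
temperature.

This leads to Theorem~\ref{thm:QE} in section~\ref{sec:QE}, our main result.
When the temperatures are distinct it establishes the first of the two
possibilities, and thus quantum ergodicity for the eigenvectors themselves,
with the exact proportion of eigenvectors on each component. Neither the
threshold $\delta$ nor the growth condition on the symbol imposed in
\cite{BG04a} is needed. For Dirac-Hamiltonians the particle and antiparticle
temperatures have opposite signs, so that no condition has to be added.

One would like to have this conclusion for all $\hbar$ and all temperatures.
In section~\ref{sec:examples} we show that both extensions are false under the
hypotheses of \cite{BG04a}. With equal temperatures the conclusion can fail
for every small $\hbar$. With distinct temperatures the measure of the
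exceptional set can exceed any prescribed function that is $O(\hbar^\infty)$,
and along exceptional values of $\hbar$ the second possibility can be realised
by all eigenvectors. The examples come from a quantisation of the construction
of Anosov and Katok \cite{AK70,Kat73}, which is carried out in
appendix~\ref{app:AK}.

\section{Background on level surfaces and the limit formula}
\label{sec:background}

Throughout, $d\ge2$ and $\hbar$ is small. We use the Weyl calculus as presented
in \cite{Rob87,DS99}, with the notation of \cite{BG04a}. For an order function
$m$ on $\TRd$, the class $\skl(m)$ consists of the matrix valued symbols all of
whose derivatives are $O(m)$, uniformly in $\hbar$. The class $\scl(m)$
consists of those with an expansion $B\sim\sum_k\hbar^kB_k$ in $\skl(m)$. No
continuity in $\hbar$ is required. An \emph{observable} is an operator
$\cB=\op^W[B]$ with $B\in\scl(1)$; it satisfies
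$\|\cB\|\le\sup\|B_0\|+o(1)$. A function of $\hbar$ is \emph{negligible} if it
is $O(\hbar^\infty)$. Lebesgue measure is written $|\cdot|$.

We fix a Hamiltonian $\cH=\op^W[H]$, an energy $E$ and a number $0<\ve\le1$.
The following conditions are those of \cite{BG04a}.
\begin{itemize}
\item[(H0)] $H_0=\sum_{\nu=1}^l\la_\nu P_{\nu,0}$ has eigenvalues
 $\la_1<\dots<\la_l$ of constant multiplicities, and their distances are at
 least $cm$, with $c>0$, outside a compact set.
\item[(H1)] $H\in\scl(m)$ is hermitian.
\item[(H2)] $\|(H_0+\ui)^{-1}\|\le C/m$.
\item[(H3)] The points at which $H_0$ has an eigenvalue in $[E-\ve,E+\ve]$ form
 a compact set.
\item[(H4)] No $\la_\nu$ has a critical value in $[E-\ve,E+\ve]$.
\item[(H5)] The energy shell $\Om:=\bigcup_\nu\la_\nu^{-1}(E)$ is not empty.
\item[(H6)] On each $\la_\nu^{-1}(E)$ the periodic points of the Hamiltonian
 flow of $\la_\nu$ have Liouville measure zero.
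\end{itemize}
Under (H1) and (H2) the operator $\cH$ is essentially selfadjoint and has the
following functional calculus, see \cite[Chapter~8]{DS99} and \cite{Dim93}. For
$g\in C_0^\infty(\rz)$ the symbol of $g(\cH)$ lies in $\scl(m^{-N})$ for every
$N\ge0$. Its principal part is $g(H_0)$, and all its coefficients vanish at
points where $H_0$ has no eigenvalue in $\supp g$.

Now assume (H0)--(H5). The connected components $\Om_a$ of $\Om$ are finitely
many disjoint compact hypersurfaces, which we call \emph{sheets}. The sheet
$\Om_a$ belongs to an eigenvalue $\la_{\nu(a)}$. For brevity we denote this
eigenvalue, its projection matrix, its multiplicity and its Hamiltonian flow by
$\la_a$, $P_a$, $k_a$ and $\Phi_a^t$. Let $\vol\Om_a$ be the total mass of the
Liouville measure $\ud\sigma/|\nabla\la_a|$ on $\Om_a$, and let $\ell_a$ be the
normalised measure. For an observable we put
\begin{equation*}
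 B^a:=P_aB_0P_a\big|_{\Om_a},\qquad
 \M_a(B):=\frac1{k_a}\int_{\Om_a}\mtr B^a\,\ud\ell_a,\qquad
 \delta_a:=\frac{k_a\vol\Om_a}{\sum_bk_b\vol\Om_b}.
\end{equation*}
Fix $\omega>0$. The spectrum of $\cH$ in $I=[E-\hbar\omega,E+\hbar\omega]$
consists of finitely many eigenvalues $E_j$, $1\le j\le N_I$, and $\psi_j$
denotes an arbitrary orthonormal system of corresponding eigenvectors. We quote
the Szeg\"o-type formula \cite[Proposition~5.1]{BG04a}, together with the
asymptotics of $N_I$ obtained in its proof.

\begin{prop}
\label{prop:Szego}
Under (H0)--(H6), $\hbar^{d-1}N_I$ has a positive limit, and for every
observable
\begin{equation}
\label{eq:Szego}
 \lim_{\hbar\to0}\frac1{N_I}\sum_j\langle\psi_j,\cB\psi_j\rangle
 =\sum_a\delta_a\M_a(B).
\end{equation}
\end{prop}

Choose scalar functions $\chi_a\in C_0^\infty(\TRd)$ with disjoint supports,
such that $0\le\chi_a\le1$ and $\chi_a=1$ near $\Om_a$. We need three standard
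consequences of ellipticity.

\begin{lemma}
\label{lem:local}
Assume (H0)--(H5), and let $\cB$ be an observable and $r$ a negligible
function. The following holds uniformly for all unit vectors $\phi$ that
satisfy $\|(\cH-e)\phi\|\le r(\hbar)$ for some $e\in I$.
\begin{itemize}
\item[(i)] If all $B_k$ vanish on a fixed neighbourhood of $\Om$, then
 $\|\cB\phi\|=O(\hbar^\infty)$.
\item[(ii)] If $B_0P_a=0$ near $\Om_a$ for every $a$, then
 $\|\cB\phi\|=O(\hbar)$.
\item[(iii)] With $B^{\mathrm d}:=\sum_a\chi_aP_aB_0P_a$ one has
 $\langle\phi,\cB\phi\rangle=\langle\phi,\op^W[B^{\mathrm d}]\phi\rangle
 +O(\hbar)$. Moreover,
 $|\langle\phi,\cB\phi\rangle|\le\max_a\sup\|B^a\|+o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) If $g\in C_0^\infty(\rz)$ equals one near $E$, then $\phi=g(\cH)\phi+O(r)$.
When $\supp g$ is small enough, (H3) implies that the coefficients of $g(\cH)$
are supported in the given neighbourhood. Hence
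$\|\cB g(\cH)\|=O(\hbar^\infty)$.

(ii) The symbol
$C=\sum_a\chi_aB_0\sum_{\mu\ne\nu(a)}(\la_\mu-E)^{-1}P_{\mu,0}$ is smooth and
compactly supported, and $B_0=C(H_0-E)$ near $\Om$. By (i),
$\cB\phi=\op^W[C](\cH-E)\phi+O(\hbar)=O(\hbar)$.

(iii) The difference $B_0-B^{\mathrm d}$ is the sum of
$B_0-\sum_a\chi_aB_0P_a$ and $\sum_a\chi_a(1-P_a)B_0P_a$. Part (ii) applies to
the first term and to the adjoint of the second. The last bound follows because
the supports of the $\chi_a$ may be taken arbitrarily close to the sheets.
\end{proof}

We define the part of $\psi_j$ on the sheet $\Om_a$ and its \emph{weight} by
\begin{equation*}
 u_{j,a}:=\op^W[\chi_a]\psi_j,\qquad w_{j,a}:=\|u_{j,a}\|^2 .
\end{equation*}
Up to negligible errors these do not depend on the choice of $\chi_a$.
Lemma~\ref{lem:local}(i) applies to $1-\sum_a\op^W[\chi_a]$, to
$1-\sum_a\op^W[\chi_a]^2$ and to $[\cH,\op^W[\chi_a]]$. Thus, uniformly in $j$
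and in the choice of eigenvectors,
\begin{equation}
\label{eq:parts}
 \psi_j=\sum_au_{j,a}+O(\hbar^\infty),\quad
 \sum_aw_{j,a}=1+O(\hbar^\infty),\quad
 (\cH-E_j)u_{j,a}=O(\hbar^\infty).
\end{equation}
The projection $\cP_\nu$ of \cite{BG04a} is an observable with principal symbol
$P_{\nu,0}$. For any such observable Lemma~\ref{lem:local}(ii) gives
\begin{equation}
\label{eq:proj}
 \cP_\nu\psi_j=\sum_{a:\,\nu(a)=\nu}u_{j,a}+O(\hbar).
\end{equation}
For connected level surfaces the weights are therefore the numbers
$\|\cP_\nu\psi_j\|^2$, up to $O(\hbar)$. If (H6) holds, their means follow from
\eqref{eq:Szego}:
\begin{equation}
\label{eq:mean}
 \lim_{\hbar\to0}\frac1{N_I}\sum_jw_{j,a}=\delta_a .
\end{equation}

\section{Eigenvalue velocities and a selection rule}
\label{sec:selection}

In this section only (H1)--(H3) are assumed; in particular, the eigenvalues of
$H_0$ may cross. Two eigenvalue branches with different slopes stay close to
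each other only for a short range of the parameter. We need a form of this
observation that applies to clusters of many eigenvalues, with no gap to the
rest of the spectrum. We derive it from Ky Fan's principle \cite{Fan49}: if a
compact selfadjoint operator $A$ has at least $k$ positive eigenvalues, the sum
of its $k$ largest eigenvalues is the maximum of $\tr(\Pi A)$ over all
orthogonal projections $\Pi$ of rank $k$.

\begin{lemma}
\label{lem:convex}
Let $A(s)$, $s\in[s_0-1,s_0+2]$, be compact selfadjoint operators on an
infinite-dimensional Hilbert space that are $C^2$ in norm, with
$\|A'\|,\|A''\|\le L$. Suppose that for $s\in J:=[s_0,s_0+1]$ at most $M$
eigenvalues lie in $[\frac14,\infty)$. Then for each $t\in(0,1]$ there is a
continuous function $Q\ge0$ on $J$, with
\begin{equation*}
 \int_JQ(s)\,\ud s\le(2+3LM^2)\,t,
\end{equation*}
that has the following property. If $Z\subset[\frac14,\infty)$ is a closed
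interval of length $t^2$ and $u_\pm$ are unit vectors in the spectral subspace
of $A(s)$ for $Z$, then
\begin{equation}
\label{eq:osc}
 \langle u_+,A'(s)u_+\rangle-\langle u_-,A'(s)u_-\rangle\le Q(s).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma_k(s)$ be the supremum of $\tr(\Pi A(s))$ over the orthogonal
projections of rank $k$. This function has Lipschitz constant at most $kL$. Put
\begin{equation*}
 Q_k(s):=\Sigma_k(s+t)+\Sigma_k(s-t)-2\Sigma_k(s)+kLt^2 .
\end{equation*}
Let $\Pi_\pm$ be any two projections of rank $k$. We use $\Pi_\pm$ as a trial
projection for $\Sigma_k(s\pm t)$. Since
$\|A(s\pm t)-A(s)\mp tA'(s)\|\le Lt^2/2$, we obtain
\begin{equation}
\label{eq:trial}
 Q_k(s)\ge\tr\bigl((\Pi_++\Pi_-)A(s)\bigr)-2\Sigma_k(s)
 +t\tr\bigl((\Pi_+-\Pi_-)A'(s)\bigr).
\end{equation}
Taking the supremum over $\Pi_+=\Pi_-$ shows that $Q_k\ge0$. The function
$q(s)=\Sigma_k(s)-\Sigma_k(s-t)$ is bounded by $kLt$, and hence
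\begin{equation*}
 \int_JQ_k\,\ud s=\int_{s_0+1}^{s_0+1+t}q\,\ud s-\int_{s_0}^{s_0+t}q\,\ud s
 +kLt^2\le3kLt^2 .
\end{equation*}
Thus $Q:=2t+t^{-1}\sum_{k\le M}Q_k$ satisfies the integral bound.

Given $s$, $Z$ and $u_\pm$, let $\Pi$ be the spectral projection of $A(s)$ for
the eigenvalues above $Z$, and let $k-1$ be its rank. The $k$-th largest
eigenvalue then lies in $Z$, so that $k\le M$. Let $\Pi_\pm$ project onto
$\ran\Pi\oplus\kz u_\pm$. Since $\langle u_\pm,A(s)u_\pm\rangle\in Z$, Ky Fan's
principle gives $\tr(\Pi_\pm A(s))\ge\Sigma_k(s)-t^2$. By \eqref{eq:trial} the
left-hand side of \eqref{eq:osc} is at most $2t+Q_k(s)/t$.
\end{proof}

The Hamiltonian need not be semibounded, nor differentiable in $\hbar$, and so
we pass to an auxiliary operator. Fix a real function
$f\in C_0^\infty((E-\ve,E+\ve))$ with
\begin{equation*}
 f(e)=1+e-E\qquad\text{for }|e-E|\le\ve/2 .
\end{equation*}
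The coefficients of the symbol of $f(\cH)$ are hermitian, and by (H3) they are
supported in one compact set. Borel's lemma provides a hermitian, compactly
supported function $A\in C^\infty(\TRd\times[0,1])$ whose Taylor series at
$\hbar=0$ has these coefficients. For $\cA(\hbar):=\op^W[A(\cdot\,;\hbar)]$ we
then have
\begin{equation}
\label{eq:A}
 \|\cA-f(\cH)\|=O(\hbar^\infty),\qquad
 \tr\cA^2=\frac1{(2\pi\hbar)^d}\iint\mtr A^2\,\ud x\,\ud\xi=O(\hbar^{-d}).
\end{equation}
Now $\cA(\hbar)$ is the Weyl quantisation, with Planck's constant equal to one,
of $A(x,\hbar\xi;\hbar)$. It is therefore smooth in $\hbar>0$ in the
Hilbert--Schmidt norm, and
\begin{equation*}
 (\hbar\partial_\hbar)^k\cA
 =\op^W\bigl[(\xi\cdot\partial_\xi+\hbar\partial_\hbar)^kA\bigr].
\end{equation*}
For $k=1,2$ these operators are bounded by a constant $L$ that does not depend
on $\hbar$. We call
\begin{equation}
\label{eq:D}
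 \cD:=\hbar\partial_\hbar\cA,\qquad\text{with principal symbol}\quad
 D_0=\xi\cdot\partial_\xi\bigl(f(H_0)\bigr),
\end{equation}
the \emph{velocity observable}.

\begin{defn}
A measurable set $\cE\subset(0,1]$ is \emph{thin} if
$|\cE\cap(0,\hbar]|=O(\hbar^\infty)$.
\end{defn}

\begin{theorem}
\label{thm:selection}
Assume (H1)--(H3). For every negligible function $r$ there exist a thin set
$\cE$ and a negligible function $r'$ with the following property. For every
small $\hbar\notin\cE$ and every $e$ with $|e-E|\le\ve/2$ there is a real
number $v(e,\hbar)$ such that
\begin{equation*}
 \bigl|\langle u,\cD u\rangle-v(e,\hbar)\|u\|^2\bigr|\le r'(\hbar)
\end{equation*}
for all $u$ with $\|u\|\le2$ and $\|(\cH-e)u\|\le r(\hbar)$.
\end{theorem}

\begin{proof}
We use the variable $s=\log\hbar$ on the intervals $J_i=[-i-1,-i]$, where
$i\in\nz$ is large. The numbers
\begin{equation*}
 \rho_i:=\ue^{-i^2}+\sup_{\log\hbar\in J_i}
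 \bigl(\|f'\|_\infty r(\hbar)+2\|\cA-f(\cH)\|\bigr)
\end{equation*}
are $O(\ue^{-Ni})$ for every $N$. By \eqref{eq:A}, Lemma~\ref{lem:convex}
applies to $\cA(\ue^s)$ on $J_i$ with $M=O(\ue^{di})$, and we choose
$t=\rho_i^{1/4}$. By Markov's inequality the set of $s\in J_i$ with
$Q(s)>\rho_i^{1/8}$ has measure $O(\ue^{2di}\rho_i^{1/8})$. The corresponding
values of $\hbar$, collected over all $i$, therefore form a thin set $\cE$.

Let $\hbar\notin\cE$ with $\log\hbar\in J_i$. Let $Z$ be the closed interval of
length $\rho_i^{1/2}$ centred at $f(e)\ge\frac12$, and let $\Pi$ be the
spectral projection of $\cA$ for $Z$. We take for $v$ the expectation value of
$\cD$ in any unit vector of $\ran\Pi$, and $v=0$ if $\Pi=0$. Then $|v|\le L$,
and \eqref{eq:osc} gives $\|\Pi(\cD-v)\Pi\|\le\rho_i^{1/8}$.

For $u$ as in the statement, the spectral theorem yields
$\|(f(\cH)-f(e))u\|\le\|f'\|_\infty r$. Hence $\|(\cA-f(e))u\|\le\rho_i$, and
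so $\|u-\Pi u\|\le2\rho_i^{1/2}$. Consequently
\begin{equation*}
 |\langle u,(\cD-v)u\rangle|\le4\rho_i^{1/8}+16L\rho_i^{1/2},
\end{equation*}
which is negligible.
\end{proof}

Under (H0)--(H5) we apply the theorem to the vectors $u_{j,a}$, with $r$ taken
from \eqref{eq:parts}. From now on $\cE$ denotes the resulting thin set; it
does not depend on the choice of eigenvectors. With $v_j:=v(E_j,\hbar)$ we have
\begin{equation}
\label{eq:rule}
 \langle u_{j,a},\cD u_{j,a}\rangle=v_j\,w_{j,a}+O(\hbar^\infty)
 \qquad\text{for all $j$ and $a$, if }\hbar\notin\cE .
\end{equation}
The content of this relation is that $v_j$ does not depend on the sheet.

\section{Dynamics on the sheets and their temperatures}
\label{sec:dynamics}

We next evaluate the left-hand side of \eqref{eq:rule} in classical terms. By a
\emph{section} over $\Om_a$ we mean a matrix valued function $S=P_aSP_a$ on
$\Om_a$. The square integrable sections form a Hilbert space with the norm
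$\|S\|_a^2=k_a^{-1}\int\mtr(S^*S)\,\ud\ell_a$.

A smooth section $S$ has a smooth, compactly supported extension
$\tilde S=P_a\tilde SP_a$ that vanishes near all other sheets. As $\tilde S$
commutes with $H_0$, the operator
$\cC=\frac{\ui}{\hbar}[\cH,\op^W[\tilde S]]$ is an observable. It has $C^b=0$
for $b\ne a$, and we show in appendix~\ref{app:generator} that
\begin{equation}
\label{eq:X}
 C^a=X_aS:=P_a\{\la_a,S\}P_a+\ui[\tilde H_a,S]
\end{equation}
with a smooth hermitian section $\tilde H_a$. Thus $X_a$ is the covariant
derivative along $\Phi_a^t$ that is induced by a unitary transport in the
bundle $\ran P_a$. It generates a unitary group $\alpha_a^t$ on the square
integrable sections. This group preserves smoothness, and for scalar functions
$\beta$ one has $\alpha_a^t(\beta P_a)=(\beta\circ\Phi_a^t)P_a$. It is the
evolution of the diagonal blocks of principal symbols in the Egorov theorem of
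\cite{BG04a}.

\begin{defn}
The sheet $\Om_a$ is \emph{ergodic} if $\Phi_a^t$ is ergodic with respect to
$\ell_a$. It is \emph{fully ergodic} if the constant multiples of $P_a$ are the
only square integrable sections that are invariant under $\alpha_a^t$. An
observable is \emph{admissible} for $\Om_a$ if
\begin{equation*}
 \lim_{T\to\infty}\Bigl\|\frac1T\int_0^T\alpha_a^tB^a\,\ud t
 -\M_a(B)P_a\Bigr\|_a=0 .
\end{equation*}
\end{defn}

By the mean ergodic theorem, every observable is admissible for a fully ergodic
sheet. For an ergodic sheet this is true of all observables for which $B^a$ is a
scalar function times $P_a$. Full ergodicity implies ergodicity, and the two
notions agree if $k_a=1$. On an ergodic sheet almost every orbit is dense, and
since $d\ge2$ the condition (H6) holds there automatically.

The hypotheses of \cite[Theorem~6.1]{BG04a}, namely the irreducibility condition
(Irr$_\nu$) and the ergodicity of the skew-product flow $Y_\nu^t$, imply that
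$\la_\nu^{-1}(E)$ is a single, fully ergodic sheet. Indeed, by
\cite[section~4]{BG04a} the Stratonovich--Weyl symbol map is injective, sends
the identity to $1$, and turns invariant sections into $Y_\nu^t$-invariant
functions.

The next statement is the usual variance estimate, compare
\cite{Zel96,Sch01,BG04a}. We prove it with a commutator in place of an Egorov
theorem, which makes growth conditions on $H$ unnecessary.

\begin{prop}
\label{prop:variance}
Assume (H0)--(H6) and let $\cB$ be admissible for $\Om_a$. Then the numbers
$\epsilon_{j,a}(B):=\langle u_{j,a},\cB u_{j,a}\rangle-w_{j,a}\M_a(B)$ satisfy
\begin{equation*}
 \lim_{\hbar\to0}\frac1{N_I}\sum_j|\epsilon_{j,a}(B)|^2=0 .
\end{equation*}
\end{prop}

\begin{proof}
Put $S=B^a-\M_a(B)P_a$ and $S_T=\int_0^T(1-t/T)\,\alpha_a^tS\,\ud t$. An
integration by parts gives
$S+X_aS_T=\frac1T\int_0^T\alpha_a^tS\,\ud t=:\bar S_T$. Consider the observable
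\begin{equation*}
 \cC=\op^W[\chi_a]\bigl(\cB-\M_a(B)\bigr)\op^W[\chi_a]
 +\frac{\ui}{\hbar}\bigl[\cH,\op^W[\tilde S_T]\bigr].
\end{equation*}
It has $C^a=\bar S_T$ and $C^b=0$ for $b\ne a$. The commutator has expectation
value zero in every eigenvector, so that
$\langle\psi_j,\cC\psi_j\rangle=\epsilon_{j,a}(B)$. By
Lemma~\ref{lem:local}(iii) and the Cauchy--Schwarz inequality,
\begin{equation*}
 |\epsilon_{j,a}(B)|^2\le
 \bigl\langle\psi_j,\op^W[C^{\mathrm d}]^*\op^W[C^{\mathrm d}]\psi_j
 \bigr\rangle+O_T(\hbar).
\end{equation*}
According to \eqref{eq:Szego} the mean of the right-hand side converges to
$\delta_a\|\bar S_T\|_a^2$, and this tends to zero as $T\to\infty$.
\end{proof}

We now turn to the velocity observable. Differentiating
$P_{\mu,0}^2=P_{\mu,0}$ shows that $P_a(\partial P_{\mu,0})P_a=0$ for all
$\mu$. Since $f(H_0)=\sum_\mu f(\la_\mu)P_{\mu,0}$ and $f'(E)=1$, equation
\eqref{eq:D} yields
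\begin{equation}
\label{eq:Da}
 D^a=(\xi\cdot\partial_\xi\la_a)\,P_a .
\end{equation}
Hence $\cD$ is admissible for every ergodic sheet, whatever the transport in
the eigenspaces may be.

\begin{defn}
The \emph{temperature} of the sheet $\Om_a$ is
\begin{equation*}
 \Theta_a:=\frac1d\,\M_a(D)
 =\frac1d\int_{\Om_a}\xi\cdot\partial_\xi\la_a\ \ud\ell_a .
\end{equation*}
\end{defn}

Being a compact connected hypersurface, $\Om_a$ encloses a bounded domain. Let
$V_a$ be its volume. The divergence theorem for the vector field $(0,\xi)$
gives
\begin{equation}
\label{eq:temp}
 \Theta_a=\pm\frac{V_a}{\vol\Om_a},\qquad\text{that is,}\qquad
 \frac1{\Theta_a}=\frac{\ud}{\ud E}\log V_a ,
\end{equation}
with the upper sign if $\nabla\la_a$ points out of the domain. This is the
microcanonical temperature that belongs to the entropy $\log V_a$. It never
vanishes. If $\la_a$ is replaced by $E+c(\la_a-E)$ near $\Om_a$, the sheet and
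the orbits stay the same while $\Theta_a$ is multiplied by $c$. In this sense
the equality of two temperatures is a condition of codimension one.

\section{Quantum ergodicity for the eigenvectors}
\label{sec:QE}

The selection rule assigns one velocity to all parts of an eigenvector, whereas
ergodicity assigns the velocity $d\,\Theta_a$ to the part on $\Om_a$. Our main
result follows from comparing the two.

\begin{theorem}
\label{thm:QE}
Let $\cH$ satisfy (H0)--(H6). There is a thin set $\cE$ such that, for every
choice of the eigenvectors $\psi_j$, there are sets
$\Lambda=\Lambda(\hbar)\subset\{1,\dots,N_I\}$ with $\#\Lambda/N_I\to1$ and
with the following properties.
\begin{itemize}
\item[(i)] For every sheet $\Om_a$ and every observable that is admissible for
 it,
 \begin{equation*}
  \lim_{\hbar\to0}\ \max_{j\in\Lambda}\,
  \bigl|\langle u_{j,a},\cB u_{j,a}\rangle-w_{j,a}\M_a(B)\bigr|=0 .
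 \end{equation*}
\item[(ii)] If $\Om_a$ and $\Om_b$ are ergodic and $\Theta_a\ne\Theta_b$, then
 \begin{equation*}
  \lim_{\hbar\to0,\ \hbar\notin\cE}\ \max_{j\in\Lambda}\,w_{j,a}w_{j,b}=0 .
 \end{equation*}
\item[(iii)] Suppose that all sheets are ergodic and that their temperatures are
 pairwise distinct. Then for small $\hbar\notin\cE$ the set $\Lambda$ is a
 disjoint union of sets $\Lambda_a$ such that, as $\hbar\to0$ outside $\cE$,
 \begin{equation}
 \label{eq:split}
  \frac{\#\Lambda_a}{N_I}\to\delta_a,\qquad
  \max_{j\in\Lambda_a}\bigl(\|\psi_j-u_{j,a}\|
  +\|\psi_j-\cP_{\nu(a)}\psi_j\|\bigr)\to0,
 \end{equation}
 and
 \begin{equation}
 \label{eq:QE}
  \max_{j\in\Lambda_a}\bigl|\langle\psi_j,\cB\psi_j\rangle-\M_a(B)\bigr|\to0
 \end{equation}
 for every observable with scalar principal symbol. If $\Om_a$ is fully
 ergodic, \eqref{eq:QE} holds for all observables.
\end{itemize}
\end{theorem}

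\begin{proof}
(i) For each $a$, the sections $B^a$ of the admissible observables form a
separable set in the supremum norm. Choose countably many admissible observables
whose sections are dense in this set, and enumerate all the pairs $(a,\cB)$ so
obtained. By Proposition~\ref{prop:variance} and Chebyshev's inequality there
are numbers $h_1>h_2>\dots\to0$ with the following property: for
$\hbar\le h_i$, all but at most $N_I/i$ indices $j$ satisfy
$|\epsilon_{j,a}(B)|\le1/i$ for the first $i$ pairs. For
$h_{i+1}<\hbar\le h_i$ let $\Lambda$ be the set of these indices. Then (i)
holds for the chosen observables. It extends to all admissible ones, because
Lemma~\ref{lem:local}(iii) gives
\begin{equation*}
 \max_j|\epsilon_{j,a}(B)-\epsilon_{j,a}(C)|\le2\sup\|B^a-C^a\|+o(1).
\end{equation*}

(ii) We apply (i) to $\cD$ and compare with \eqref{eq:rule}. Uniformly in
$j\in\Lambda$, as $\hbar\to0$ outside $\cE$,
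\begin{equation*}
 (v_j-d\,\Theta_a)\,w_{j,a}=o(1),\qquad(v_j-d\,\Theta_b)\,w_{j,b}=o(1).
\end{equation*}
Multiply the first relation by $w_{j,b}$, the second by $w_{j,a}$, and
subtract. The result is $d\,(\Theta_b-\Theta_a)\,w_{j,a}w_{j,b}=o(1)$.

(iii) By (ii) and \eqref{eq:parts}, for each $j\in\Lambda$ one of the weights is
$1+o(1)$ and all others are $o(1)$, uniformly in $j$. The sets
$\Lambda_a:=\{j\in\Lambda;\ w_{j,a}>2/3\}$ therefore partition $\Lambda$, and
\begin{equation*}
 \frac{\#\Lambda_a}{N_I}=\frac1{N_I}\sum_jw_{j,a}+o(1)\to\delta_a
\end{equation*}
by \eqref{eq:mean}. The second statement in \eqref{eq:split} follows from
\eqref{eq:parts} and \eqref{eq:proj}. Together with (i) it gives \eqref{eq:QE}
for every observable that is admissible for $\Om_a$.
\end{proof}

Dividing (i) by $w_{j,a}\ge\delta$ one recovers the conclusion of
\cite[Theorem~6.1]{BG04a}, whose proof also rests on
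Proposition~\ref{prop:Szego}. The new information is in (ii) and (iii). For
instance, for a connected level surface and $\delta<\delta_a$ it is shown in
\cite{BG04a} that asymptotically at least a fraction $\delta_a-\delta$ of the
eigenvectors has $w_{j,a}\ge\delta$. In the situation of (iii) this fraction
converges to $\delta_a$, for every $\delta\in(0,1)$.

The set $\cE$ is avoided by typical sequences of values of $\hbar$. Indeed, the
set of $c\in(0,1]$ with $c/k\in\cE$ has measure $k\,|\cE\cap(0,1/k]|$, which is
summable in $k$. By the Borel--Cantelli lemma, for almost every $c$ the theorem
holds along the entire sequence $\hbar=c/k$.

There is an important case in which the temperatures need not be computed.

\begin{cor}
\label{cor:gap}
Assume (H0)--(H4) with $l=2$, and let $\la_1<E<\la_2$ outside a compact set. If
both level surfaces are non-empty and the Hamiltonian flows on them are
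ergodic, the conclusions of Theorem~\ref{thm:QE}(iii) hold.
\end{cor}

\begin{proof}
By ergodicity the level surfaces are connected and (H6) holds. They enclose the
bounded sets $\{\la_1>E\}$ and $\{\la_2<E\}$, so that $\Theta_1<0<\Theta_2$ by
\eqref{eq:temp}.
\end{proof}

This covers the Dirac-Hamiltonian on $L^2(\rz^3)\otimes\kz^4$, whose symbol and
eigenvalues are
\begin{equation}
\label{eq:Dirac}
 H=\boldsymbol\alpha\cdot\bigl(\xi-\mathbf A(x)\bigr)+\beta+V(x),\qquad
 \la_\pm=V(x)\pm\sqrt{1+|\xi-\mathbf A(x)|^2}.
\end{equation}
Here $\mathbf A$ and $V$ are bounded with all their derivatives, $V$ tends to
zero at infinity, and $E\in(-1,1)$ is a regular value of $\la_\pm$. If both
classical systems are fully ergodic, then for $\hbar\notin\cE$ almost every
eigenspinor is asymptotically either an equidistributed particle state or an
equidistributed antiparticle state.

Since \eqref{eq:rule} holds for all $j$, it also gives a result on every
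eigenvector, with no ergodicity assumption. Let $\cT_a$ be the interval formed
by the numbers $\int\xi\cdot\partial_\xi\la_a\,\ud\mu$, where $\mu$ runs through
the $\Phi_a^t$-invariant probability measures on $\Om_a$.

\begin{prop}
\label{prop:all}
Assume (H0)--(H5). If $\cT_a\cap\cT_b=\emptyset$, then
\begin{equation*}
 \max_{1\le j\le N_I}w_{j,a}w_{j,b}=O(\hbar^\infty)\qquad
 \text{for }\hbar\notin\cE .
\end{equation*}
\end{prop}

\begin{proof}
Otherwise there are $N$, a sequence $\hbar\to0$ outside $\cE$ and indices $j$
with $w_{j,a}w_{j,b}\ge\hbar^N$. By \eqref{eq:parts}, Lemma~\ref{lem:local}
applies to $\phi=u_{j,a}/\|u_{j,a}\|$, and $\op^W[\chi_c]\phi$ is negligible for
$c\ne a$. Along a subsequence, $\langle\phi,\op^W[\beta]\phi\rangle$ converges
for all scalar $\beta\in C_0^\infty(\TRd)$ to $\int\beta\,\ud\mu$, where $\mu$
is a probability measure on $\Om_a$. By Lemma~\ref{lem:local}(iii),
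$\langle\phi,\cB\phi\rangle$ has the same limit whenever $B^a=\beta P_a$.

We apply this first to the commutator in \eqref{eq:X} with $S=\beta P_a$. Its
expectation value in $\phi$ is negligible, and so
$\int\{\la_a,\beta\}\,\ud\mu=0$. Thus $\mu$ is invariant. We then apply it to
$\cD$. By \eqref{eq:rule} and \eqref{eq:Da}, $v_j$ converges to a point of
$\cT_a$. The same argument, along a further subsequence, shows that this point
lies in $\cT_b$, which is a contradiction.
\end{proof}

For \eqref{eq:Dirac} with $\mathbf A=0$ one has
$\pm\xi\cdot\partial_\xi\la_\pm\ge0$, with equality only at $\xi=0$. An
invariant measure supported in $\{\xi=0\}$ would be supported on critical
points of $\la_\pm$, and these are excluded. The intervals $\cT_a$ of particle
and antiparticle sheets therefore lie on opposite sides of zero. Hence, in a
purely electric field and for $\hbar\notin\cE$, \emph{every} eigenspinor with
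eigenvalue in $I$ has negligible weight either on all particle sheets or on all
antiparticle sheets.

\section{Resonant Hamiltonians}
\label{sec:examples}

It remains to see whether the two restrictions in Theorem~\ref{thm:QE}(iii) are
needed. For a disconnected level surface, a symmetric double well shows that
some condition on the sheets is necessary. Under the hypotheses of
\cite{BG04a}, however, the sheets belong to different, separated eigenvalues,
and such a symmetry is not available. We use instead the following scalar
operator, which is constructed in appendix~\ref{app:AK}. We write
$m_2=2+|x|^2+|\xi|^2$.

\begin{prop}
\label{prop:K}
Let $d\ge2$, and let $\tau$ be any positive function on
$\mathbb Q_{>0}^d\times\nz$. There exist a vector $\gamma\in(0,\infty)^d$ and a
scalar operator $\cK$, satisfying (H1) and (H2) with $m=m_2$ and having a
principal symbol $p\ge0$, such that:
\begin{itemize}
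\item[(i)] For every small $\hbar$ there is an orthonormal basis
 $(\varphi_\bn)_{\bn\in\nz_0^d}$ of $L^2(\rz^d)$ with
 $\cK\varphi_\bn=\hbar(\gamma\cdot\bn)\varphi_\bn$.
\item[(ii)] Every $e\in[\frac14,2]$ is a regular value of $p$, the surface
 $p^{-1}(e)$ is connected, and $|\{p\le e\}|=c_0e^d$ with a constant $c_0>0$.
\item[(iii)] The Hamiltonian flow of $p$ is ergodic on $p^{-1}(1)$ and on
 $p^{-1}(\frac12)$.
\item[(iv)] There are $\gamma^{(s)}\in\mathbb Q_{>0}^d$ with
 $|\gamma-\gamma^{(s)}|\le\tau(\gamma^{(s)},s)$ for all $s\in\nz$.
\end{itemize}
\end{prop}

\begin{theorem}
\label{thm:sharp}
Let $d\ge2$, $n=2$ and $E=1$. For each of the following statements there is a
Hamiltonian for which it is true. This Hamiltonian has a symbol in $\scl(1)$ and
satisfies (H0)--(H6). Its principal symbol has two simple eigenvalues, whose
level surfaces $\Om_1$ and $\Om_2$ are connected and ergodic. For the values of
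$\hbar$ in question, its eigenvalues in $I$ are simple.
\begin{itemize}
\item[(i)] One has $\Theta_1=\Theta_2$. For every small $\hbar$, each weight
 $w_{j,2}$ equals $0$ or $\frac12$ up to $O(\hbar)$, and the fraction of
 indices with the value $\frac12$ tends to $2/(2^d+1)$.
\item[(ii)] Let a negligible function $r\ge0$ be prescribed. One has
 $\Theta_1\ne\Theta_2$, and the behaviour in (i) occurs, with the fraction
 $2/(2^{d-1}+1)$, for all $\hbar$ in a set $\cE_0$ that satisfies
 $|\cE_0\cap(0,\hbar]|\ge r(\hbar)$ for all small $\hbar$.
\item[(iii)] One has $\Theta_1\ne\Theta_2$, and
 $\max_{j,a}|w_{j,a}-\delta_a|\to0$ along a sequence $\hbar_s\to0$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{The uncoupled operator.} Let $\cK'=2\cK$ in case (i), and
$\cK'=\cK+\frac12$ in the other cases. Denote the principal symbol of $\cK'$ by
$p'$. Choose smooth non-decreasing functions $F_1,F_2$ that are constant near
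$\pm\infty$, equal the identity on $[0.95,1.05]$, and satisfy
\begin{equation*}
 F_1=0.8\ \text{on }(-\infty,0.8],\quad F_1\le1.1,\qquad
 F_2=1.2\ \text{on }[1.2,\infty),\quad F_2\ge0.9 .
\end{equation*}
Put $\cH^0=\diag(F_1(\cK),F_2(\cK'))$. On $[-1,\infty)$ each $F_\nu$ is the sum
of a constant and a function in $C_0^\infty(\rz)$. Since $\cK\ge0$, the symbol
of $\cH^0$ lies in $\scl(1)$, and the eigenvalues of its principal part are
$\la_1=F_1(p)$ and $\la_2=F_2(p')$. Where $p\le0.8$ we have $\la_1=0.8$. Where
$p\ge0.8$ we have $p'\ge1.3$ and $\la_2=1.2$. Hence $\la_2-\la_1\ge0.1$
everywhere.

The sheets are $\Om_1=p^{-1}(1)$ and $\Om_2=p^{-1}(\frac12)$, and (H0)--(H6)
hold with a constant order function. For energies $e$ near one, the enclosed
volume $V_1$ equals $c_0e^d$, while $V_2$ equals $c_0(e/2)^d$ or
$c_0(e-\frac12)^d$, respectively. By \eqref{eq:temp}, $\Theta_1=1/d$ and
\begin{equation*}
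 \Theta_2=\frac1d,\quad\delta_2=\frac1{2^d+1}\quad\text{in case (i)},\qquad
 \Theta_2=\frac1{2d},\quad\delta_2=\frac1{2^{d-1}+1}\quad\text{otherwise}.
\end{equation*}
The vectors $(\varphi_\bn,0)$ and $(0,\varphi_\bn)$ form an eigenbasis of
$\cH^0$. Its eigenvalues in $(0.95,1.05)$ are those of $\cK$ and $\cK'$.

\emph{The coupling.} Let $\cV$ be spanned by some of these basis vectors. We
require that all their eigenvalues lie in $[0.99,1.01]$, and that all basis
vectors with eigenvalue in $I$ are among them. Suppose that $(y_i)$ is an
orthonormal basis of $\cV$ for which $\|(\cH^0-e_i)y_i\|$ is negligible,
uniformly in $i$, with real numbers $e_i$. After a negligible change the $e_i$
are distinct. Define $\cR y_i=(e_i-\cH^0)y_i$, and $\cR=0$ on $\cV^\perp$. This
operator is selfadjoint, and its norm is negligible because
$\dim\cV=O(\hbar^{-d})$.

Let $g\in C_0^\infty((0.95,1.05))$ equal one on $[0.99,1.01]$. Then
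$\cR=g(\cH^0)\cR g(\cH^0)$, and $g(\cH^0)=\diag(g(\cK),g(\cK'))$ has its symbol
in $\skl(m_2^{-N})$ for all $N$. The norm of $\cR$ thus stays negligible after
multiplication from both sides by polynomials in $x$ and $\hbar\partial_x$. By
Beals' characterisation of pseudodifferential operators \cite[Chapter~8]{DS99},
the symbol of $\cR$ lies in $\hbar^N\skl(1)$ for every $N$.

Hence $\cH:=\cH^0+\cR$ has the same symbol expansion as $\cH^0$. Its eigenvalues
in $I$ are simple, and the eigenvectors are among the $y_i$. By \eqref{eq:proj},
the weight on $\Om_2$ is the squared norm of the second component, up to
$O(\hbar)$. It remains to choose the $y_i$. For the values of $\hbar$ that are
not considered below we put $\cR=0$.

\emph{Case (i).} The vectors $(0,\varphi_\bn)$ and $(\varphi_{2\bn},0)$ have the
same eigenvalue when this is near one; we call them partners. Let $\cV$ be
spanned by the basis vectors with eigenvalue in $I$ and their partners. Replace
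each pair of partners by $2^{-1/2}(\varphi_{2\bn},\pm\varphi_\bn)$, and keep
the unpaired vectors, all of which have second component zero. This gives the
weights $\frac12$ and $0$. By \eqref{eq:mean} the fraction of the former tends
to $2\delta_2$.

\emph{Case (ii).} Replacing $r(\hbar)$ by its supremum over $(0,\hbar]$, we may
assume that $r$ is non-decreasing. Put $h_k=1/(2k\gamma_1)$ and
\begin{equation*}
 \cE_0=\bigcup_{k\ge k_0}\,[h_k-r(h_{k-1}),\,h_k].
\end{equation*}
For large $k_0$ these intervals are disjoint. If $h_k\le\hbar<h_{k-1}$, then
$|\cE_0\cap(0,\hbar]|\ge r(h_{k-1})\ge r(\hbar)$. For $\hbar$ in the $k$-th
interval we take $(\varphi_{\bn+(k,0,\dots,0)},0)$ as the partner of
$(0,\varphi_\bn)$. Their eigenvalues differ by
$|\frac12-\hbar k\gamma_1|\le r(h_{k-1})/(2h_k)$, which is negligible. We can
therefore proceed as in case (i).

\emph{Case (iii).} Write $\gamma'\in\mathbb Q_{>0}^d$ as $\rho\,\bp$, where the
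entries of $\bp\in\nz^d$ have greatest common divisor one. By Schur's theorem
\cite[section~3.15]{Wil94}, the number $\mu(i)$ of solutions $\bn\in\nz_0^d$ of
$\bp\cdot\bn=i$ is asymptotic to $c_\bp i^{d-1}$ with $c_\bp>0$. Given $s$,
choose an integer $M$ so large that
\begin{equation*}
 h(\gamma',s):=\frac1{2\rho M}\le\frac1s\qquad\text{and}\qquad
 \Bigl|\frac{\mu(i)}{c_\bp i^{d-1}}-1\Bigr|\le\frac1s\quad
 \text{for }i\ge M/2 .
\end{equation*}
We use Proposition~\ref{prop:K} with $\tau(\gamma',s)=h(\gamma',s)^s$ and put
$\hbar_s=h(\gamma^{(s)},s)$. Passing to a subsequence, we may assume that these
numbers decrease strictly.

Let $\hbar=\hbar_s$, and let $\bp$, $M$ and $\mu$ belong to $(\gamma^{(s)},s)$.
If $\hbar\gamma\cdot\bn\le2$, then
$\hbar\gamma\cdot\bn=\bp\cdot\bn/(2M)+O(\hbar_s^s)$. For each integer $i$ with
$|i/(2M)-1|\le2\omega\hbar$ consider the vectors
\begin{equation*}
 (\varphi_\bn,0)\ \text{ with }\bp\cdot\bn=i,\qquad
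 (0,\varphi_\bn)\ \text{ with }\bp\cdot\bn=i-M .
\end{equation*}
Their eigenvalues are negligibly close to $i/(2M)$. For large $s$ these groups
contain all basis vectors with eigenvalue in $I$, and we let $\cV$ be their
span. To each group we apply the unitary discrete Fourier matrix, whose entries
all have the same modulus. The second component of every resulting vector has
the squared norm
\begin{equation*}
 \frac{\mu(i-M)}{\mu(i)+\mu(i-M)}=\frac1{2^{d-1}+1}+O(1/s)=\delta_2+O(1/s).
 \qedhere
\end{equation*}
\end{proof}

These Hamiltonians satisfy all hypotheses of \cite[Theorem~6.1]{BG04a} for both
eigenvalues. The growth condition holds because the symbol is in $\scl(1)$. For
a simple eigenvalue the irreducibility condition is trivial, and the
skew-product flow reduces to the Hamiltonian flow.

In case (i) no eigenvector concentrates on $\Om_2$, so the condition on the
temperatures cannot be omitted. By (ii) the bound
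$|\cE\cap(0,\hbar]|=O(\hbar^\infty)$ cannot be replaced by any particular
negligible function that is valid for all Hamiltonians. In case (iii) one
Hamiltonian realises both possibilities described in \cite[section~5]{BG04a},
the first outside a thin set and the second along the sequence $\hbar_s$.

We do not claim that equal temperatures force the eigenvectors to mix; for such
sheets Theorem~\ref{thm:QE} leaves the relative weights undetermined. Nor do we
know whether a stronger assumption, such as hyperbolicity of the flows, would
allow one to take $\cE$ empty.

\section*{Appendices}
\appendix

\section{The generator of the transport}
\label{app:generator}

We verify \eqref{eq:X}; for calculations of this kind see also
\cite{EW96,BG04a}. We omit the index $a$, write $S$ for $\tilde S$, and use the
convention
$\{A,B\}=\partial_\xi A\cdot\partial_xB-\partial_xA\cdot\partial_\xi B$. Since
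$[H_0,S]=0$, the principal symbol of $\frac{\ui}{\hbar}[\cH,\op^W[S]]$ is
\begin{equation*}
 \{\la,S\}+\tfrac12\bigl(\{R,S\}-\{S,R\}\bigr)+\ui[H_1,S],\qquad R:=H_0-\la .
\end{equation*}
For every first order derivative $\partial$, the relations $PR=RP=0$ and
$S=PS=SP$ imply
\begin{equation*}
 P(\partial R)=-(\partial P)R,\quad(\partial R)P=-R(\partial P),\quad
 R(\partial S)=R(\partial P)S,\quad(\partial S)R=S(\partial P)R .
\end{equation*}
Hence $P\{R,S\}P=-WS$ and $P\{S,R\}P=-SW$, where
\begin{equation*}
 W:=\sum_{i=1}^dP\bigl((\partial_{\xi_i}P)R(\partial_{x_i}P)
 -(\partial_{x_i}P)R(\partial_{\xi_i}P)\bigr)P=-W^* .
\end{equation*}
This gives \eqref{eq:X} with $\tilde H=PH_1P+\frac{\ui}{2}W$. The result contains
derivatives of $S$ only along the flow, and so it does not depend on the
extension of the section.

\section{An ergodic operator with the spectrum of an oscillator}
\label{app:AK}

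We prove Proposition~\ref{prop:K}. On the classical side the argument is the
method of approximation by conjugation \cite{AK70}, which Katok \cite{Kat73}
applied to oscillators. We give the details because the conjugations have to be
carried out on the operators as well.

Let $I_i=\frac12(x_i^2+\xi_i^2)$, and for $\gamma\in(0,\infty)^d$ put
\begin{equation*}
 p_\gamma=\sum_i\gamma_iI_i,\qquad
 \cN_\gamma=\sum_i\gamma_i\bigl(\op^W[I_i]-\hbar/2\bigr).
\end{equation*}
The eigenvalues of $\cN_\gamma$ are $\hbar\gamma\cdot\bn$, $\bn\in\nz_0^d$. We
write $\langle\phi\rangle$ for the average of a function $\phi$ over the torus
action generated by $I_1,\dots,I_d$. To a finite sequence
$\bG=(G_1,\dots,G_k)$ of real functions in $C_0^\infty(\TRd)$, with Hamiltonian
time-one maps $\kappa_1,\dots,\kappa_k$, we associate
\begin{equation*}
 \kappa_\bG=\kappa_1\circ\dots\circ\kappa_k,\qquad
 \cU_\bG=\ue^{-\frac{\ui}{\hbar}\op^W[G_1]}\cdots
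 \ue^{-\frac{\ui}{\hbar}\op^W[G_k]} .
\end{equation*}

\begin{lemma}
\label{lem:Katok}
Let $\gamma\in\mathbb Q_{>0}^d$, let $e,\eta>0$, and let
$\phi\in C_0^\infty(\TRd)$ be real. Denote by $\ell$ the normalised Liouville
measure on $p_\gamma^{-1}(e)$. There is a finite sequence $\bF$ of functions
that Poisson commute with $p_\gamma$ such that
\begin{equation*}
 \bigl\|\langle\phi\circ\kappa_\bF^{-1}\rangle-\ell(\phi)\bigr\|_{L^2(\ell)}
 <\eta .
\end{equation*}
\end{lemma}

\begin{proof}
The maps $\kappa_\bF$ in question form a group, so we may replace
$\kappa_\bF^{-1}$ by $\kappa_\bF$. Write $\gamma=\rho\,\bp$ with a primitive
integer vector $\bp$, and complete $\bp$ to a basis of $\mathbb Z^d$. This
yields action-angle variables $(J_1,J';\vartheta_1,\vartheta')$ on
$\{I_1\cdots I_d>0\}$ in which $p_\gamma=\rho J_1$. Up to a null set, the level
surface is parametrised by $\vartheta_1$ and
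\begin{equation*}
 y=(J',\vartheta')\in Y:=\Delta\times(0,2\pi)^{d-1},
\end{equation*}
where $\Delta\subset\rz^{d-1}$ is an open simplex, and $\ell$ becomes normalised
Lebesgue measure. Given $F\in C_0^\infty(Y)$, multiply it by a cutoff in $J_1$
that has small support and equals one near $e/\rho$. The product lies in
$C_0^\infty(\TRd)$ and commutes with $p_\gamma$. On the level surface its flow
fixes $\vartheta_1$ and acts on $y$ as the flow of $F$. We can therefore work on
$Y$, with the $\vartheta_1$-average $\bar\phi$ of $\phi$. This is a bounded and
uniformly continuous function.

Take a cubic grid of mesh $2\pi/N$. For large $N$, the cubes whose interior
meets a slightly shrunk copy of $\Delta$ lie in $\Delta$, are connected through
common faces, and cover as large a part of $\Delta$ as we wish. Above each of
them lies a column of $N^{d-1}$ cubes in $Y$. We claim that every permutation of
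the cubes in these columns is realised by some $\kappa_\bF$, outside a set of
arbitrarily small measure.

The transpositions of cubes with a common face generate all permutations, and
all our maps preserve volume. It thus suffices to treat one such transposition.
The union of the two cubes is $R\times R'$, where $R$ is a rectangle in a plane
of conjugate coordinates and $R'$ is a cube in the remaining coordinates. Choose
a smooth convex curve inside $R$ that is symmetric about the centre and encloses
almost all of $R$. Let $\mathsf a$ be the area enclosed by the homothetic copy
of this curve that passes through a given point. The flow of $\mathsf a$ has
period one, and by symmetry its map at time $\frac12$ is the reflection in the
centre. Let $F=g(\mathsf a)\beta$. Here $g$ is supported strictly between zero
and the area of the chosen curve, with $g'=\frac12$ on most of this range, and
$\beta$ is a cutoff in the interior of $R'$ that equals one on most of $R'$. The
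time-one map of $F$ is the identity outside $R\times R'$, and it exchanges the
two cubes up to a set of small measure. This proves the claim.

Now order the cubes by the value of $\bar\phi$ at their centres, and deal them
out cyclically to the columns. The sums of the values dealt to two columns
differ by at most $2\sup|\bar\phi|$, and so their means differ by $O(N^{1-d})$.
Choose $\kappa_\bF$ such that it approximately maps each column onto the cubes
dealt to it. The $\vartheta'$-average of $\bar\phi\circ\kappa_\bF$ is
$\langle\phi\circ\kappa_\bF\rangle$. Its distance in $L^2$ from $\ell(\phi)$ is
controlled by $N^{1-d}$, by the oscillation of $\bar\phi$ on a cube, and by the
measure of the sets left out. All of these can be made arbitrarily small.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Put $\cK_{\bG,\gamma}=\cU_\bG^*\cN_\gamma\cU_\bG$. By the scalar Egorov theorem
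\cite{Rob87}, conjugation with $\ue^{-\frac{\ui}{\hbar}t\op^W[G]}$ preserves
$\scl(1)$, uniformly for $0\le t\le1$, and composes principal symbols with the
flow of $G$. For scalar $B\in\scl(m_2)$ the commutator
$\frac{\ui}{\hbar}[\op^W[G],\op^W[B]]$ is an observable. Integrating in $t$, we
see that $\cK_{\bG,\gamma}-\cN_\gamma$ is an observable, and that the symbol
$K_{\bG,\gamma}\in\scl(m_2)$ has the principal part $p_\gamma\circ\kappa_\bG$.
This symbol depends linearly on $\gamma$.

The real scalar symbols in $\scl(m_2)$ form a Fr\'echet space. Its seminorms are
those of the coefficients in $\skl(m_2)$, and the suprema over $\hbar$ of those
of the remainders $\hbar^{-N}(K-\sum_{k<N}\hbar^kK_k)$. We fix a complete metric
on its product with $\rz^d$. With $\mathbf 1=(1,\dots,1)$, let $\cW$ be the open
set of pairs $(K,\gamma)$ for which $|\gamma-\mathbf 1|<\frac12$ and the
principal symbol $p$ of $K$ satisfies
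\begin{equation*}
 \sup\ m_2^{-1}\bigl(|p-p_{\mathbf 1}|+|\nabla(p-p_{\mathbf 1})|\bigr)<\ve_0 .
\end{equation*}
If $\ve_0$ is small, (H2) holds on $\cW$. Moreover, for $e\in[\frac14,2]$ the
level surfaces $p^{-1}(e)$ are then regular radial graphs over the unit sphere,
and they depend continuously on $p$.

For $e\in\{\frac12,1\}$, real $\phi\in C_0^\infty(\TRd)$ and $\eta>0$, let
$\cO(e,\phi,\eta)$ be the set of points of $\cW$ for which
\begin{equation}
\label{eq:open}
 \Bigl\|\frac1T\int_0^T\phi\circ\Phi_p^t\,\ud t-\ell(\phi)\Bigr\|_{L^2(\ell)}
 <\eta\qquad\text{for some }T>0 .
\end{equation}
Here $\Phi_p^t$ is the flow of $p$, and $\ell$ is the normalised Liouville
measure on $p^{-1}(e)$. This set is open. We call a point of $\cW$
\emph{rational} if it is of the form $(K_{\bG,\gamma},\gamma)$ with
$\gamma\in\mathbb Q^d$. We claim that every neighbourhood of a rational point
contains a rational point of $\cO(e,\phi,\eta)$.

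To see this, apply Lemma~\ref{lem:Katok} to $\phi\circ\kappa_\bG^{-1}$, and let
$\bG'$ be the sequence $\bF$ followed by $\bG$. As $p_\gamma$ is quadratic, each
member $F$ of $\bF$ satisfies
$[\cN_\gamma,\op^W[F]]=-\ui\hbar\op^W[\{p_\gamma,F\}]=0$. Therefore
\begin{equation*}
 \cK_{\bG',\gamma}=\cK_{\bG,\gamma}
\end{equation*}
holds exactly, and $K_{\bG',\gamma'}\to K_{\bG,\gamma}$ as $\gamma'\to\gamma$.
The function $\langle\phi\circ\kappa_{\bG'}^{-1}\rangle$ is continuous, so the
inequality of the lemma persists on $p_{\gamma'}^{-1}(e)$ for $\gamma'$ near
$\gamma$. If the entries of $\gamma'$ are rationally independent, the time
averages along the flow of $p_{\gamma'}$ converge to the torus averages. Since
$\kappa_{\bG'}$ conjugates the flow of $p_{\gamma'}\circ\kappa_{\bG'}$ to that of
$p_{\gamma'}$, the point $(K_{\bG',\gamma'},\gamma')$ lies in
$\cO(e,\phi,\eta)$. By openness this remains true when $\gamma'$ is replaced by
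a sufficiently close rational vector. The claim follows.

Let $\cO_1,\cO_2,\dots$ enumerate the sets $\cO(e,\phi,1/k)$, where $k\in\nz$
and $\phi$ runs through a countable set that is dense in the supremum norm.
Start from a closed ball $\mathsf B_0\subset\cW$ around the rational point given
by $\cN_{\mathbf 1}$. By the claim we can choose inductively closed balls
$\mathsf B_s$ of radius at most $1/s$, centred at rational points
$(K^{(s)},\gamma^{(s)})$, such that $\mathsf B_s$ lies in $\cO_s$ and in the
interior of $\mathsf B_{s-1}$. We take them so small that
$|\gamma-\gamma^{(s)}|\le\tau(\gamma^{(s)},s)$ on $\mathsf B_s$. Let
$(K,\gamma)$ be their common point and $\cK=\op^W[K]$. Then (iv) holds.

The projection of $\phi-\ell(\phi)$ onto the invariant functions has a norm that
does not exceed the left-hand side of \eqref{eq:open}, for any $T$. Since
$(K,\gamma)$ lies in every $\cO_s$, this projection vanishes for a dense set of
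functions $\phi$, which proves (iii). The maps $\kappa_\bG$ preserve volume, and
$|\{p_\gamma\le e\}|=(2\pi e)^d/(d!\,\gamma_1\cdots\gamma_d)$. Passing to the
limit gives (ii).

Finally, fix a small $\hbar$. The resolvent $(\cK+\ui)^{-1}$ has its symbol in
$\skl(m_2^{-1})$, and $K^{(s)}\to K$ in $\skl(m_2)$. Hence
\begin{equation*}
 (\cK^{(s)}+\ui)^{-1}-(\cK+\ui)^{-1}
 =(\cK^{(s)}+\ui)^{-1}(\cK-\cK^{(s)})(\cK+\ui)^{-1}\to0
\end{equation*}
in norm. Each $\cK^{(s)}$ is unitarily equivalent to $\cN_{\gamma^{(s)}}\ge0$.
Thus $\cK$ is non-negative and has compact resolvent, and its ordered
eigenvalues are the limits of those of $\cN_{\gamma^{(s)}}$. These limits are
the numbers $\hbar\gamma\cdot\bn$, counted with multiplicity, which proves (i).
\end{proof}

\end{document}
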